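\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cube}{\{0,1\}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Post}{\mathit{Post}}

\title{A Simple Proof of the Separation Between Regular and General Resolution Over Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Chattopadhyay and Dvo\v{r}\'ak \cite{BCD24} showed that a lifted stone formula on $M$ variables has polynomial-length resolution refutations, while its bottom-regular refutations in resolution over parities have length $2^{\Omega(M^{1/12}/\log^{13/12}M)}$. We give a short, self-contained proof of their theorem, for the same formula, and raise the lower bound to $2^{\Omega((M/\log M)^{1/4})}$.

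The proof uses no probability, no communication complexity and no closure operator. It exhibits exponentially many paths in the refutation along which nothing can be forgotten. No two of these paths can end at the same node.
\end{abstract}

\section{Introduction}

Resolution over parities, or ResLin, extends resolution by allowing disjunctions of affine equations over $\F_2$ as proof lines. It was defined by Itsykson and Sokolov \cite{IS14}, following a system of Raz and Tzameret \cite{RT08} over the integers. The first lower bounds were for tree-like proofs \cite{IS14}, and such bounds can now be obtained routinely by lifting \cite{BK23,CMSS23}.

Regular proofs lie between tree-like and general ones. Gryaznov, Pudl\'ak and Talebanfard \cite{GPT22} began the study of regularity in ResLin. Efremenko, Garl\'ik and Itsykson \cite{EGI24} then proved an exponential lower bound for \emph{bottom-regular} proofs. In such a proof, a linear form may be resolved only if, for each premise, it lies outside the span of the forms resolved in deriving that premise. Bhattacharya, Chattopadhyay and Dvo\v{r}\'ak \cite{BCD24} showed that these proofs cannot efficiently simulate even ordinary resolution.

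Their formula is $\SP_{n,\rho}\circ\IP$. It is the stone formula of a pyramid with $n$ levels and $N=n(n+1)/2$ vertices, obfuscated by a map $\rho$ and lifted by the inner product on $b=\Theta(\log n)$ bits. It has $M=2N^2b$ variables. We reprove their theorem in the following stronger form. Robustness, defined in Section~\ref{sec:formula}, is a weakening of the property that they require of $\rho$.

\begin{theorem}\label{thm:main}
Let $n\ge 9$, let $\rho$ be robust, and let $b\ge4$ be even with $b=O(\log n)$. Then $\SP_{n,\rho}\circ\IP$ has a resolution refutation of length $M^{O(1)}$, whereas each of its bottom-regular ResLin refutations has length at least
\[
2^{\lfloor n/2\rfloor-1}=2^{\Omega((M/b)^{1/4})}.
\]
\end{theorem}

For $b=\Theta(\log n)$ the exponent is $\Omega((M/\log M)^{1/4})$, compared with $\Omega(M^{1/12}/\log^{13/12}M)$ in \cite[Theorem~1]{BCD24}. For $b=4$ the formula has constant width.

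\paragraph{Comparison with Bhattacharya et al.~\cite{BCD24}:}
Their proof follows the plan of \cite{EGI24}. After $t$ queries, a random input probably sits at a node whose affine space has co-dimension at least $t$, and each such space has small probability. Carrying this out takes a hard distribution, an analysis of conditioned random walks, the randomized lifting theorem of \cite{CFKMP21}, the closures and safe bases of \cite{EGI24}, and a bound on the mass of affine spaces under lifted distributions.

Our observation is that co-dimension $t$ is the most that $t$ queries can produce. When it is attained, the space at the node \emph{equals} the solution space of the path leading to it. Paths of this kind cannot merge, so it is enough to count them, as one would in a tree. A deterministic adversary does the counting, and none of the five tools above is needed.

The other ingredients are adapted from earlier work. The dimension count in Lemma~\ref{lem:forget} is a version of the rank argument of \cite{EGI24,BCD24}. The rearrangement of stones in Lemma~\ref{lem:rich} follows \cite{BCD24}. Lemma~\ref{lem:pivot} is one step of the simulation of Chattopadhyay, Mande, Sanyal and Sherif \cite{CMSS23}, and the final count is of Prover--Delayer type \cite{PI00,IS14}. Adversaries that grow a path are standard for pebbling formulas (see, e.g., \cite{U11}). Showing that paths do not merge is a classical method for ordinary read-once programs \cite{W88} and regular resolution \cite{AJPU07}. We prove all the lemmas that we use.

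\paragraph{Some Other Related Work:}
The closest later work is that of Alekseev and Itsykson \cite{AI25}. They gave another proof of the separation, with a different formula and a better exponent than ours. They already use adversary strategies and constant-size gadgets, but obtain the size bound through closures and a random walk in the refutation. Regular refutations have depth at most the number of variables. So still stronger separations, again for other formulas, follow from the size--depth tradeoffs of Itsykson, Podolskii and Shekhovtsov \cite{IPS26} and of Li and Zhong \cite{LZ26}. Our aim is a simple proof, and we do not match those bounds. Recent preprints of Braun \cite{B26} and Pang \cite{P26} give exponential lower bounds for unrestricted ResLin. Such bounds cannot apply to a formula that is easy for resolution.

\paragraph{Organization of the Paper:}
Sections~\ref{sec:formula} and~\ref{sec:bp} define the formula and the proof systems. Section~\ref{sec:linear} proves the one lemma about gadgets that we need, and Section~\ref{sec:outline} outlines the argument. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:future} asks two questions.

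\section{The Lifted Stone Formula}\label{sec:formula}

The formula is that of \cite{BCD24}, which is based on constructions of Alekhnovich, Johannsen, Pitassi and Urquhart \cite{AJPU07}.

We draw the pyramid with $n$ levels on the vertex set
\[
V=\{(x,y)\in\mathbb{Z}^2 \mid x,y\ge0,\ x+y\le n-1\}.
\]
The root is $r=(0,0)$, and the sinks are the vertices with $x+y=n-1$. Every other vertex $(x,y)$ has edges to its two children $(x+1,y)$ and $(x,y+1)$, which we take in some fixed order. There are $N=|V|$ stones. We number the vertices arbitrarily and identify $V$ with $[N]$, so that each vertex $v$ has a stone of its own, also called $v$.

The set $\V$ consists of $2N^2$ variables. For $v\in V$ and $j\in[N]$, the variable $P_{v,j}$ says that stone $j$ lies on $v$, and $R_j$ says that stone $j$ is red rather than blue. The variables $Z_{v,j}$ with $j\in[N-1]$ are auxiliary. We read $Z_{v,0}$ as the constant $0$ and $Z_{v,N}$ as the constant $1$. Given an \emph{obfuscation map} $\rho:[N]^3\to\V$, the formula $\SP_{n,\rho}$ has the following clauses, for all $i,j,k\in[N]$.
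\begin{description}
\item[Root clauses:] $\neg P_{r,j}\lor\neg R_j$.
\item[Sink clauses:] $\neg P_{v,j}\lor R_j$, for each sink $v$.
\item[Induction clauses:] for each vertex $v$ with children $u,w$, the two clauses
\begin{align*}
&\neg P_{u,i}\lor\neg R_i\lor\neg P_{w,j}\lor\neg R_j\lor\neg P_{v,k}\lor R_k\lor\rho(i,j,k),\\
&\neg P_{u,i}\lor\neg R_i\lor\neg P_{w,j}\lor\neg R_j\lor\neg P_{v,k}\lor R_k\lor\neg\rho(i,j,k).
\end{align*}
\item[Placement clauses:] $Z_{v,j-1}\lor P_{v,j}\lor\neg Z_{v,j}$, for each vertex $v$.
\end{description}
To \emph{put stone $s$ on $v$} means to set $P_{v,j}=1$ exactly for $j=s$, and $Z_{v,j}=1$ exactly for $j\ge s$. This satisfies the placement clauses of $v$. The same stone may be put on many vertices.

\begin{definition}
The map $\rho$ is \emph{robust} if for every $X\in\V$ and every $Q\subseteq[N]$ with $|Q|\le n/2$, there are distinct $i,j,k\in[N]\setminus Q$ with $\rho(i,j,k)=X$.
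\end{definition}

The map in \cite{BCD24} is chosen to have this property for all $|Q|\le N/400$, so it is robust for large $n$. The Appendix gives an explicit robust map for every $n\ge9$.

Let $g:\cube^b\to\cube$ be a gadget. To lift by $g$, replace each variable of $\V$ by a \emph{block} of $b$ new variables, which we call \emph{bits}. There are $M=2N^2b$ bits. Applying $g$ to each block of $\beta\in\F_2^M$ gives an assignment $\vec g(\beta)$ to $\V$. For a clause $C$, consider those assignments to the blocks of its variables whose image under $g$ falsifies $C$. The lift $C\circ g$ has one clause for each of them, namely the clause on these blocks that forbids exactly that assignment. The lift of a formula is the union of the lifts of its clauses. The following is immediate.

\begin{observation}\label{obs:lift}
A point $\beta$ falsifies some clause of $C\circ g$ if and only if $\vec g(\beta)$ falsifies $C$. If $C$ mentions $X$, then every clause of $C\circ g$ mentions every bit in the block of $X$.
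\end{observation}

The gadget in Theorem~\ref{thm:main} is $\IP(x,y)=x_1y_1+\dots+x_{b/2}y_{b/2}$ over $\F_2$.

\section{Refutations and Branching Programs}\label{sec:bp}

Resolution derives $C\lor D$ from the clauses $C\lor X$ and $D\lor\neg X$. The lines of ResLin are disjunctions of affine equations over $\F_2$. Its resolution rule derives $C\lor D$ from $C\lor(f=0)$ and $D\lor(f=1)$, where $f$ is a linear form. Its weakening rule derives any semantic consequence of a single line. In both systems, a refutation of a CNF $\Phi$ derives the empty clause from the clauses of $\Phi$. Its length is the number of inferences.

Take a ResLin refutation of a CNF $\Phi$ on $M$ variables, and direct the edges from conclusions to premises. Label each node $p$ by the set $A_p\subseteq\F_2^M$ of points that falsify its line. This set is an affine space or is empty. The result is an acyclic \emph{linear branching program} with the following properties.
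\begin{itemize}
\item The source is labeled by $\F_2^M$.
\item A \emph{query node} $p$ has a linear form $f_p$ and an outgoing edge for each answer $c\in\F_2$. If that edge leads to $q$, then $\{\beta\in A_p\mid f_p(\beta)=c\}\subseteq A_q$.
\item A \emph{forget node} $p$ has a single child $q$, and $A_p\subseteq A_q$.
\item A sink $p$ carries a clause of $\Phi$ that all points of $A_p$ falsify.
\end{itemize}
The non-sink nodes correspond to the inferences. A point of $A_p$ that starts at $p$ and follows its own answers stays inside the labels. It therefore reaches a sink whose clause it falsifies.

\begin{definition}[\cite{GPT22,EGI24}]
Let $\Post(p)$ be the span of the forms queried at the nodes reachable from $p$, including $p$ itself. The refutation is \emph{bottom-regular} if $f_p\notin\Post(q)$ whenever $q$ is a child of a query node $p$.
\end{definition}

For a path $\pi$ from the source, let $A_\pi\subseteq\F_2^M$ be the set of points that agree with all answers on the edges of $\pi$. If $\pi$ ends at $p$, induction along $\pi$ gives
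\begin{equation}\label{eq:contain}
A_\pi\subseteq A_p.
\end{equation}

\section{A Linear Algebraic Fact}\label{sec:linear}

\begin{definition}[\cite{CMSS23}]
A gadget $g$ is \emph{stifled} if for every input bit $Y$ and every $a\in\cube$, the other bits can be fixed so that $g$ equals $a$ for both values of $Y$.
\end{definition}

The inner product is stifled for $b\ge4$. For $Y=x_1$, set $x_2=y_2=a$ and set the remaining bits, including $y_1$, to $0$. The other cases are symmetric.

Fix a stifled gadget $g$. Let $\sigma$ be a partial assignment to $\V$, and let $|\sigma|$ be the number of variables it assigns. The bits in the blocks of the unassigned variables are called \emph{free}.

\begin{definition}
An affine space $B\subseteq\F_2^M$ \emph{represents} $\sigma$ if
\begin{enumerate}
\item[(a)] $\vec g(\beta)$ extends $\sigma$ for every $\beta\in B$, and
\item[(b)] every setting of the free bits extends to exactly one point of $B$.
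\end{enumerate}
\end{definition}

For example, $\F_2^M$ represents the empty assignment. The next lemma says that a query can be answered either way at the price of assigning one variable.

\begin{lemma}\label{lem:pivot}
Let $B$ represent $\sigma$, and let $f$ be a linear form that is not constant on $B$. Then there is an unassigned variable $X$ such that, for all $a,c\in\cube$, the set $\{\beta\in B\mid f(\beta)=c\}$ contains an affine space representing $\sigma\cup\{X\mapsto a\}$.
\end{lemma}

\begin{proof}
By (b), the projection of $B$ to the free bits is an affine bijection. So on $B$, the form $f$ is a non-constant affine function of the free bits. Choose a free bit $Y$ that occurs in this function, and let $X$ be the variable whose block contains $Y$.

Given $a$ and $c$, fix the other bits of this block so that $g$ equals $a$ regardless of $Y$. Let $B'$ consist of the points of $B$ that have these bits and satisfy $f=c$. Then (a) holds for $B'$ and $\sigma\cup\{X\mapsto a\}$. So does (b): once the free bits outside the block of $X$ are set, exactly one value of $Y$ gives $f=c$.
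\end{proof}

\section{Proof Outline}\label{sec:outline}

The upper bound lifts the usual refutation of the stone formula. The lower bound rests on one notion.

\begin{definition}
A set $A\subseteq\F_2^M$ is \emph{rich} for a CNF $\Phi$ if for each of the $M$ variables $Y$ there is a point $\gamma\in A$ such that all clauses of $\Phi$ falsified by $\gamma$ mention $Y$.
\end{definition}

A rich set is non-empty, and its supersets are rich. The argument has three steps.
\begin{enumerate}
\item In a bottom-regular refutation, if $A_\pi$ is rich then \eqref{eq:contain} is an equality (Section~\ref{sec:forget}).
\item An adversary can assign about $n/2$ variables of $\V$, requested one at a time, so that every space representing its answers is rich (Section~\ref{sec:adversary}).
\item By Lemma~\ref{lem:pivot}, each move of the adversary doubles the number of paths with rich, pairwise disjoint spaces. By Step~1, these paths end at different nodes (Section~\ref{sec:together}).
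\end{enumerate}

\section{Upper Bound}\label{sec:upper}

This section follows \cite{AJPU07,BCD24}.

\begin{theorem}\label{thm:upper}
For every $\rho$ and every $g:\cube^b\to\cube$, the formula $\SP_{n,\rho}\circ g$ has a resolution refutation of length $O(N^4\,2^{7b})$.
\end{theorem}

\begin{proof}
We first refute $\SP_{n,\rho}$ in $O(N^4)$ \emph{local steps}. A local step infers a clause from available clauses that semantically imply it, where the premises and conclusion together mention at most seven variables.

Suppose that $C$ has at most three literals and that $C\lor\neg P_{v,j}$ is available for all $j$. Using the placement clauses of $v$, we infer $C\lor\neg Z_{v,j}$ for $j=1,\dots,N$ in turn. The last of these clauses is $C$. We call these $N$ steps \emph{eliminating $v$}.

We now derive $\neg P_{v,k}\lor R_k$ for all $v$ and $k$, moving from the sinks to the root. At a sink it is an axiom. Let $v$ have children $u,w$. The clauses $\neg P_{u,i}\lor R_i$ and $\neg P_{w,j}\lor R_j$, with the two induction clauses for $(i,j,k)$, give in one step
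\[
\neg P_{u,i}\lor\neg P_{w,j}\lor\neg P_{v,k}\lor R_k .
\]
Eliminating $w$ and then $u$ leaves $\neg P_{v,k}\lor R_k$. This takes $O(N^3)$ steps per vertex. Finally, the root clauses give $\neg P_{r,k}$ for all $k$, and eliminating $r$ gives the empty clause.

Next we lift a local step with conclusion $C$. It involves at most $7b$ bits. Let $D\in C\circ g$. By Observation~\ref{obs:lift}, any assignment to these bits that falsifies $D$ also falsifies a clause in the lift of a premise. So the clause forbidding this assignment is obtained from an available clause by adding literals. Resolving all these forbidding clauses along a complete binary tree, on the bits outside $D$, yields $D$. Each assignment falsifies at most one $D\in C\circ g$, so all of $C\circ g$ is derived in $O(2^{7b})$ inferences.

The lift of the empty clause is the empty clause. As usual, the steps that add literals are removed by passing to subclauses, which does not increase the length.
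\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $n\ge9$, let $\rho$ be robust and let $g$ be stifled. Then every bottom-regular ResLin refutation of $\SP_{n,\rho}\circ g$ has length at least $2^h$, where $h=\lfloor n/2\rfloor-1$.
\end{theorem}

Fix such a refutation and view it as a branching program. Richness always refers to $\SP_{n,\rho}\circ g$.

\subsection{Rich Paths Forget Nothing}\label{sec:forget}

This is the only place where regularity is used.

\begin{lemma}\label{lem:forget}
Let $\pi$ be a path from the source to a node $p$. If $A_\pi$ is rich, then $p$ is not a sink and $A_p=A_\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:contain}, $A_p$ is rich. So a clause falsified by all of $A_p$ would have to mention all $M$ bits. Our clauses mention at most $7b<M$ bits, and hence $p$ is not a sink.

We claim that any two distinct points $\beta,\beta'\in A_p$ are separated by a form in $\Post(p)$. Suppose not, and let $Y$ be a bit on which they differ. Take $\gamma\in A_p$ such that all clauses falsified by $\gamma$ mention $Y$. The point $\gamma'=\gamma+\beta+\beta'$ lies in the affine space $A_p$ and agrees with $\gamma$ on every form in $\Post(p)$. Starting from $p$, the points $\gamma$ and $\gamma'$ therefore reach the same sink, and both falsify its clause. This is impossible, because that clause mentions $Y$ and the two points differ on $Y$. The claim follows, and it gives $|A_p|\le 2^{\dim\Post(p)}$.

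Suppose that $\pi$ answers $t$ queries. The space $\Post$ never grows along an edge, and by bottom-regularity it shrinks strictly along every edge leaving a query node. Hence $\dim\Post(p)\le M-t$. On the other hand, $A_\pi$ is non-empty and is defined by $t$ equations. Thus
\[
|A_p|\le 2^{M-t}\le|A_\pi|,
\]
and \eqref{eq:contain} is an equality.
\end{proof}

\subsection{An Adversary Maintains Richness}\label{sec:adversary}

Let $Q\subseteq V$ with $|Q|\le h$. Let $x$ be the least non-negative integer that is not the first coordinate of a vertex in $Q$, and define $y$ in the same way for second coordinates. We call $(x,y)$ the \emph{refuge} of $Q$. Since $x+y\le 2h\le n-2$, it is a vertex of the pyramid and is not a sink. No vertex of $Q$ has first coordinate $x$ or second coordinate $y$. In particular, the refuge and both its children lie outside $Q$.

We say that the variables $P_{v,j}$, $Z_{v,j}$ and $R_v$ \emph{belong} to the vertex $v$. For a partial assignment $\sigma$, let $Q(\sigma)$ be the set of vertices to which its assigned variables belong, so $|Q(\sigma)|\le|\sigma|$. For a directed path $L$ in the pyramid, let $\alpha_L$ be the assignment that puts stone $v$ on each vertex $v$ and colors it blue exactly when $v\in L$.

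\begin{definition}
A partial assignment $\sigma$ is \emph{good} if $|\sigma|\le h$ and $\alpha_L$ extends $\sigma$ for some directed path $L$ from the root to the refuge of $Q(\sigma)$.
\end{definition}

The empty assignment is good, with $L$ consisting of the root alone.

\begin{lemma}\label{lem:extend}
If $\sigma$ is good, $|\sigma|<h$ and $X$ is unassigned, then $\sigma\cup\{X\mapsto a\}$ is good for some $a\in\cube$.
\end{lemma}

\begin{proof}
Let $L$ witness that $\sigma$ is good, and let it end at $(x,y)$. Add to $Q(\sigma)$ the vertex to which $X$ belongs, and let $(x',y')$ be the refuge of the resulting set. Then $x'\ge x$ and $y'\ge y$. Extend $L$ to a path $L'$ by going straight from $(x,y)$ to $(x,y')$, and then straight to $(x',y')$. Each new vertex has first coordinate $x$ or second coordinate $y'$, so it is not in $Q(\sigma)$. Hence $\alpha_{L'}$ still extends $\sigma$, and we take $a=\alpha_{L'}(X)$.
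\end{proof}

\begin{lemma}\label{lem:rich}
If $B$ represents a good assignment $\sigma$, then $B$ is rich.
\end{lemma}

\begin{proof}
Let $Y$ be any bit, free or not, and let $X$ be the variable whose block contains it. Write $Q=Q(\sigma)$, and let $L$ witness that $\sigma$ is good. The path $L$ ends at the refuge $v$ of $Q$. Let $u,w$ be the children of $v$, and recall that $u,v,w\notin Q$. By robustness, there are distinct stones $i,j,k\notin Q$ with $\rho(i,j,k)=X$.

Change $\alpha_L$ into an assignment $\alpha$ as follows. Color $i$ and $j$ red, and color $k$ blue. On each vertex outside $Q$, put stone $k$ if the vertex is on $L$, stone $j$ if it is $w$, and stone $i$ otherwise. No variable belonging to a vertex of $Q$ has changed, so $\alpha$ extends $\sigma$.

Under $\alpha$, each vertex carries one stone, and this stone is blue exactly when the vertex is on $L$. Thus all root, sink and placement clauses hold. An induction clause can fail only at a vertex of $L$ with no child on $L$, that is, at $v$. Since $u,w,v$ carry the stones $i,j,k$, it must be one of the two clauses for the triple $(i,j,k)$. Both of them mention $X$.

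A stifled gadget takes both values. So we can set the free bits in such a way that $g$ maps the block of each unassigned variable to its value under $\alpha$. By (b) this setting extends to a point $\gamma\in B$, and by (a) we have $\vec g(\gamma)=\alpha$. By Observation~\ref{obs:lift}, every clause falsified by $\gamma$ mentions $Y$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $s=0,\dots,h$ we construct $2^s$ paths $\pi$ from the source with two properties. The spaces $A_\pi$ are pairwise disjoint, and each of them contains an affine space that represents a good assignment to $s$ variables. For $s=0$, take the path with no edges.

Let $s<h$. Let $\pi$ be one of the paths, and let $B\subseteq A_\pi$ represent a good $\sigma$ with $|\sigma|=s$. As long as $\pi$ ends at a forget node, or at a query that is constant on $B$, prolong it by the edge that all points of $B$ follow. This preserves $B\subseteq A_\pi$. By Lemmas~\ref{lem:rich} and~\ref{lem:forget} we never reach a sink, so we stop at a query $f$ that is not constant on $B$.

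Lemma~\ref{lem:pivot} gives a variable $X$, and Lemma~\ref{lem:extend} gives a value $a$ such that $\sigma'=\sigma\cup\{X\mapsto a\}$ is good. Replace $\pi$ by its two extensions with answers $f=0$ and $f=1$. Their spaces are disjoint subsets of $A_\pi$, and by Lemma~\ref{lem:pivot} each contains an affine space representing $\sigma'$. Doing this for every path completes the step.

We end with $2^h$ paths whose spaces are pairwise disjoint and, by Lemma~\ref{lem:rich}, rich. By Lemma~\ref{lem:forget}, each of these spaces is the label of a non-sink node. The refutation therefore has at least $2^h$ inferences.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, since $\IP$ is stifled, $2^{7b}=n^{O(1)}$ and $M=\Theta(n^4b)$.

\section{Future Directions}\label{sec:future}

Our method leaves two questions about this formula unanswered. First, it allows gadgets of constant size, but Lemma~\ref{lem:pivot} does need a gadget.

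\begin{problem}
Does $\SP_{n,\rho}$ itself, for a suitable $\rho$, require bottom-regular ResLin refutations of exponential length?
\end{problem}

Second, a refutation is \emph{top-regular} if no query lies in the span of the queries on the paths leading to it \cite{GPT22}. This condition does not directly bound $\dim\Post(p)$, as the proof of Lemma~\ref{lem:forget} requires.

\begin{problem}
Is there a comparably short proof that $\SP_{n,\rho}\circ\IP$ is hard for top-regular ResLin?
\end{problem}

\appendix
\section*{Appendix}

\begin{lemma}
A robust map exists for every $n\ge9$.
\end{lemma}

\begin{proof}
For each ordered pair of distinct $d,e\in[N-1]$, consider the family of the $N$ triples $(k+d,k+e,k)$ with $k\in[N]$, where addition is modulo $N$. Each triple has distinct entries, and different families are disjoint. Each stone occurs in exactly three triples of a family.

Split every family into three groups of at least $\lfloor N/3\rfloor$ triples. This gives $3(N-1)(N-2)\ge 2N^2$ groups, so each $X\in\V$ can be given a group of its own. Let $\rho$ equal $X$ on that group, and define it arbitrarily on the remaining triples. A set $Q$ of at most $n/2$ stones meets at most $3n/2<\lfloor N/3\rfloor$ triples of a group. Hence every group contains a triple that avoids $Q$.
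\end{proof}

\end{document}
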